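# The local central limit theorem for determinantal processes, by Cauchy–Schwarz and a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Lebowitz proved that the number of points of a Hermitian determinantal process in a region satisfies a local central limit theorem whenever its variance diverges. We give a one-page proof with an explicit error bound. It uses no central limit theorem, characteristic function, log-concavity or Taylor expansion. A covariance identity shows that the histogram $f$ of the normalized count nearly satisfies $f(x)=\int_x^\infty yf(y)\,dy$. Examining a single maximum then shows that $f$ is nearly Gaussian. A few more lines give the optimal order of the error.

## 1. Introduction

Consider a determinantal point process on $\mathbb R^d$ with Hermitian kernel $K$, and a region $J$, possibly unbounded. As in [FL], the operator with kernel $K$ on $L^2(J)$ is trace class, with eigenvalues $\lambda_j\in[0,1]$. Its trace is the expected number of points in $J$.

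Let $N$ be the number of points in $J$, with mean $\mu$ and variance $\sigma^2>0$. Write $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$ and
$$
\Delta=\sup_{x\in\mathbb R}\Big|\,\sigma\,\mathbb P\big(N=\lfloor \mu+\sigma x\rfloor\big)-\varphi(x)\Big|.
$$

**Theorem.** *For every such process and region, $\Delta\le 4/\sqrt\sigma$. In particular, $\Delta\to0$ along any family of processes and regions for which $\sigma\to\infty$.*

The second sentence is Theorem 1 of Forrester and Lebowitz [FL]. Section 2 contains the whole proof. Section 3, which the proof does not need, improves the bound to $7/\sigma$.

### Earlier proofs

The known proofs, like ours, start from the fact that $N$ is distributed as a sum of independent Bernoulli variables [HKPV]. They continue in one of three ways.

1. **Log-concavity.** The proof in [FL] applies the central limit theorem (CLT) and obtains log-concavity of $\mathbb P(N=k)$ from Newton's inequalities. It then invokes Bender's theorem [B] that these two facts imply the local theorem.

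2. **Fourier analysis.** This is the shortest earlier route that I know. One expands the characteristic function near the origin, which amounts to proving the CLT. One separately proves the decay bound $|\mathbb E e^{itN}|\le \exp(-2\sigma^2\sin^2(t/2))$. The inversion formula, the Fourier transform of the Gaussian and dominated convergence finish the proof. A rate requires explicit remainder estimates; see [LPRS, §3.3], or [PHA, Theorem C.1] for a version from 2026.

3. **Comparison with a known local theorem.** Davis and McDonald [DM] combine the CLT with the local theorem for the binomial law. Röllin [R] and Barbour, Röllin and Ross [BRR] use bounds on solutions of a Stein equation to compare with a translated Poisson law. The classical local theorem for that law is then needed to reach the Gaussian.

For Bernoulli sums, the optimal order $\Delta=O(1/\sigma)$ is due to Platonov [Pl, Theorem 11.2]; see the surveys [Pi, TT]. Auld and Neammanee [AN] obtain explicit uniform and nonuniform bounds by Stein's method and concentration inequalities.

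### What is new

The contribution is the proof; I claim no new rate. It makes two simplifications.

- **Point probabilities are read off from an exact formula**, equation (2) below. Its error term is bounded by Cauchy–Schwarz. This replaces Newton's inequalities and Bender's theorem in the first route, and inversion and the decay bound in the second.
- **The Gaussian is identified by a maximum principle**, the Lemma below. This replaces the CLT and any auxiliary local theorem. The Lemma uses only that $\varphi$ is a probability density with $\varphi'=-x\varphi$.

The result is a real-variable argument at fixed $\sigma$ that quotes no limit theorem. It needs only second moments, and it treats the centre and the tails together.

The ingredients have precedents in Stein's method. Equation (2) is the covariance identity of [R, Example 3.3 and Remark 3.6], evaluated at a step function. Identities of this kind go back to Cacoullos and Papathanasiou [CP]. Röllin also uses Cauchy–Schwarz, after inserting the solution of the Poisson Stein equation. Our function $g$ is, up to normalization, the zero-bias density of Goldstein and Reinert [GR], and the Lemma is a counterpart for densities of Goldstein's $L^1$ bound [G]. I have not found the Lemma, or this proof of the local theorem, in the literature.

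## 2. The proof

We write $\mathbb E[Z;A]=\mathbb E[Z\mathbf 1_A]$, and $p_k=\mathbb P(N=k)$ for $k\in\mathbb Z$.

### The standard reduction

For completeness we recall why $N$ is a Bernoulli sum [HKPV, Theorem 7]. On $J$, write $K(x,y)=\sum_j\lambda_j\psi_j(x)\overline{\psi_j(y)}$ with orthonormal $\psi_j$. The definition of the correlation functions and the Cauchy–Binet formula give
$$
\mathbb E\binom Nm=\frac1{m!}\int_{J^m}\det[K(x_a,x_b)]_{a,b=1}^m\,dx=\sum_{j_1<\dots<j_m}\lambda_{j_1}\cdots\lambda_{j_m}.
$$
The right side is at most $\mu^m/m!$. We may therefore multiply by $(z-1)^m$ and sum, obtaining $\mathbb Ez^N=\prod_j(1-\lambda_j+\lambda_jz)$.

So we may take $N=\sum_jX_j$, where the $X_j\in\{0,1\}$ are independent with means $\lambda_j$. Then $\mu=\sum_j\lambda_j$ and $\sigma^2=\sum_j\lambda_j(1-\lambda_j)$. Since $\mu<\infty$, all sums over $j$ below converge absolutely in $L^1$.

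### Step 1. A formula for $p_k$

Put
$$
W=\frac1\sigma\sum_j(X_j-\lambda_j)=\frac{N-\mu}\sigma,\qquad R=\frac1\sigma\sum_j\lambda_j(X_j-\lambda_j).
$$
Both have mean zero and variance at most one. By Cauchy–Schwarz, for $Z\in\{W,R\}$ and any event $A$,
$$
|\mathbb E[Z;A]|=|\operatorname{Cov}(Z,\mathbf 1_A)|\le\sqrt{\mathbb P(A)(1-\mathbb P(A))}.\tag{1}
$$

Fix $j$ and let $M=N-X_j$, which is independent of $X_j$. Since $\mathbf 1_{N>k}=\mathbf 1_{M>k}+X_j\mathbf 1_{M=k}$,
$$
\mathbb E[X_j-\lambda_j;\,N>k]=\lambda_j(1-\lambda_j)\,\mathbb P(M=k)=\mathbb E[\lambda_j(1-X_j);\,N=k].
$$
Sum over $j$, use $\sum_j\lambda_j(1-X_j)=\sigma^2-\sigma R$, and divide by $\sigma$. This gives
$$
\boxed{\ \sigma p_k=\mathbb E[W;\,N>k]+\mathbb E[R;\,N=k].\ }\tag{2}
$$
By (1), each term on the right is at most $1/2$, so $p_k\le1/\sigma$. Applying (1) again,
$$
|\mathbb E[Z;\,N=k]|\le\delta:=\sigma^{-1/2}\qquad\text{for } Z\in\{W,R\}.\tag{3}
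$$

### Step 2. The histogram

Let $w_k=(k-\mu)/\sigma$ and $b_k=w_k+\frac1{2\sigma}$. Let $f$ be the histogram of $W$: it equals $\sigma p_k$ on the cell $[b_{k-1},b_k)$ centred at $w_k$. Put
$$
g(x)=\int_x^\infty yf(y)\,dy.\tag{4}
$$
Over the $k$th cell, $f$ has integral $p_k$, and $yf(y)$ has integral $w_kp_k=\mathbb E[W;N=k]$. Hence $f$ is a probability density with mean zero, and $g(b_k)=\mathbb E[W;N>k]$. By (2) and (3), for $x$ in the $k$th cell,
$$
|\sigma p_k-g(b_k)|\le\delta,\qquad |g(x)-g(b_k)|\le\Big(|w_k|+\frac1{2\sigma}\Big)p_k\le\delta+\frac1{2\sigma^2}.\tag{5}
$$
Thus $|g-f|\le\varepsilon:=2\delta+\frac1{2\sigma^2}$ everywhere.

### Step 3. A maximum principle

**Lemma.** *Let $f$ be any probability density with mean zero, and define $g$ by (4). If $|g-f|\le\varepsilon$ everywhere, then $|g-\varphi|\le\varepsilon$ everywhere.*

*Proof.* The function
$$
u(x)=g(x)-\varphi(x)=\int_x^\infty y\,(f-\varphi)(y)\,dy
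$$
is continuous and tends to $0$ at $\pm\infty$. Suppose that it exceeds $\varepsilon$ somewhere, and let $x_0$ be a point where it is largest. Near $x_0$ we have $f-\varphi\ge u-\varepsilon>0$. If $x_0\neq0$, the integral formula shows that moving from $x_0$ slightly towards the origin increases $u$, which is impossible.

So $x_0=0$. But then
$$
0<\int_{\mathbb R}\frac{u(0)-u(x)}{x^2}\,dx=\int_{\mathbb R}\frac1{x^2}\int_0^x y\,(f-\varphi)(y)\,dy\,dx=\int_{\mathbb R}(f-\varphi)(y)\,dy=0,
$$
a contradiction. The middle equality is Fubini's theorem, since $|y|\int_{|y|}^\infty t^{-2}\,dt=1$ and $f-\varphi$ is integrable.

Hence $u\le\varepsilon$. The same argument applied to $-u$ and $\varphi-f$ gives $-u\le\varepsilon$. $\square$

### Conclusion

If $k=\lfloor\mu+\sigma x\rfloor$, then $|x-b_k|\le\frac1{2\sigma}$. By (5), the Lemma, and $|\varphi'|\le\frac14$,
$$
|\sigma p_k-\varphi(x)|\le|\sigma p_k-g(b_k)|+|g(b_k)-\varphi(b_k)|+|\varphi(b_k)-\varphi(x)|\le\delta+\varepsilon+\frac1{8\sigma}.
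$$
For $\sigma\ge1$ this yields
$$
\Delta\le3\delta+\frac5{8\sigma},\tag{6}
$$
which is at most $4/\sqrt\sigma$. For $\sigma<1$ we trivially have $\Delta\le1$. The Theorem is proved. $\blacksquare$

## 3. Two complements

### The optimal order

**Proposition.** *Under the same hypotheses, $\Delta\le7/\sigma$.*

*Proof.* We may assume $\sigma\ge1$. The derivation of (6) works for any $\delta$ for which the inequality in (3) holds. We improve $\delta$ by the standard device of splitting the sum into two independent halves.

Each $X_j$ has variance at most $\frac14$, so some partial sum of the variances lies within $\frac18$ of $\sigma^2/2$. Split the indices there, and write $N=N_1+N_2$, with variances $\sigma_1^2$ and $\sigma_2^2$. Then
$$
\sigma_1^2\sigma_2^2\ge\frac{\sigma^4}4-\frac1{64}\ge\frac{15}{64}\,\sigma^4.
$$
Split $Z\in\{W,R\}$ in the same way as $Z_1+Z_2$, so that $\mathbb E|Z_i|\le\sigma_i/\sigma$.

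Step 1 applied to $N_2$ gives $\mathbb P(N_2=m)\le1/\sigma_2$ for every $m$. Conditioning on the first group of variables therefore gives $|\mathbb E[Z_1;N=k]|\le\sigma_1/(\sigma\sigma_2)$. Adding the symmetric bound for $Z_2$,
$$
|\mathbb E[Z;N=k]|\le\frac1\sigma\Big(\frac{\sigma_1}{\sigma_2}+\frac{\sigma_2}{\sigma_1}\Big)=\frac\sigma{\sigma_1\sigma_2}\le\frac8{\sqrt{15}\,\sigma}.
$$
Use this value of $\delta$ in (6), and note that $24/\sqrt{15}+5/8<7$. $\square$

The order $1/\sigma$ cannot be improved. The function $\sigma p_{\lfloor\mu+\sigma x\rfloor}$ is constant on intervals of length $1/\sigma$, while $\varphi$ varies by order $1/\sigma$ on the interval containing $x=1$.

### If the CLT is granted, Step 1 suffices

The proof in [FL] takes the CLT as known. From that starting point, Steps 2 and 3 can be omitted.

Put $G(x)=\mathbb E[W;W>x]$. For $k=\lfloor\mu+\sigma x\rfloor$ the events $\{N>k\}$ and $\{W>x\}$ coincide, so (2) and (3) give $|\sigma p_k-G(x)|\le\sigma^{-1/2}$. Since $\mathbb EW=0$,
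$$
G(x)=\begin{cases}\displaystyle\int_0^\infty\mathbb P\big(W>\max(x,t)\big)\,dt,&x\ge0,\\[2mm] \displaystyle\int_0^\infty\mathbb P\big(W\le\min(x,-t)\big)\,dt,&x<0.\end{cases}
$$
For a standard normal variable the same integrals equal $\varphi(x)$.

Let $\kappa$ be the uniform distance between the distribution function of $W$ and the standard normal one. By Chebyshev's inequality, the corresponding integrands differ by at most $\min(\kappa,t^{-2})$. Hence
$$
\Delta\le\sigma^{-1/2}+2\sqrt\kappa,
$$
and the CLT says that $\kappa\to0$ as $\sigma\to\infty$.

## References

[AN] G. Auld and K. Neammanee, Explicit constants in the nonuniform local limit theorem for Poisson binomial random variables, *J. Inequal. Appl.* (2024), doi:10.1186/s13660-024-03143-z.

[B] E. A. Bender, Central and local limit theorems applied to asymptotic enumeration, *J. Combin. Theory Ser. A* 15 (1973), 91–111.

[BRR] A. D. Barbour, A. Röllin and N. Ross, Error bounds in local limit theorems using Stein's method, *Bernoulli* 25 (2019); arXiv:1707.05995.

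[CP] T. Cacoullos and V. Papathanasiou, Characterizations of distributions by variance bounds, *Statist. Probab. Lett.* 7 (1989), 351–356.

[DM] B. Davis and D. McDonald, An elementary proof of the local central limit theorem, *J. Theoret. Probab.* 8 (1995), 693–701.

[FL] P. J. Forrester and J. L. Lebowitz, Local central limit theorem for determinantal point processes, *J. Stat. Phys.* 157 (2014), 60–69.

[G] L. Goldstein, $L^1$ bounds in normal approximation, *Ann. Probab.* 35 (2007); arXiv:0710.3262.

[GR] L. Goldstein and G. Reinert, Stein's method and the zero bias transformation with application to simple random sampling, *Ann. Appl. Probab.* 7 (1997), 935–952.

[HKPV] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Determinantal processes and independence, *Probab. Surv.* 3 (2006), 206–229.

[LPRS] J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, Central limit theorems, Lee–Yang zeros, and graph-counting polynomials, *J. Combin. Theory Ser. A* 141 (2016); arXiv:1408.4153.

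[PHA] *Potential Hessian Ascent III: Sampling the Sherrington–Kirkpatrick model at $\beta<1/2$*, arXiv:2605.03718 (2026).

[Pi] J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, *J. Combin. Theory Ser. A* 77 (1997), 279–303.

[Pl] M. L. Platonov, *Combinatorial Numbers of a Class of Mappings and Their Applications* (in Russian), Nauka, Moscow, 1979.

[R] A. Röllin, Translated Poisson approximation using exchangeable pair couplings, *Ann. Appl. Probab.* 17 (2007); arXiv:math/0607781.

[TT] W. Tang and F. Tang, The Poisson binomial distribution – old & new, arXiv:1908.10024.
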